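# Approximating the Execution Time of Free-Choice Workflow Nets in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expected execution time of a sound free-choice workflow net with probabilistic choices is #P-hard to compute, and the known algorithm takes exponential time.

We show that the whole distribution of the execution time can be approximated in randomized polynomial time. Given a net, $\varepsilon$ and $k$, our algorithm runs in time polynomial in the size of the net, $1/\varepsilon$ and $k$. For all deadlines at once, it estimates the probability $p$ of missing the deadline with error at most $\varepsilon p+2^{-k}$. Weights and durations are written in binary, and loops and concurrency are unrestricted. In particular, the expected time has a fully polynomial randomized approximation scheme.

The main tool is a stability theorem. A small relative error in the tail distribution of a task causes only a small relative error for the whole net, no matter how often the task is repeated.

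We also determine the limits of the result. Removing the term $2^{-k}$ is #P-hard, obtaining the same guarantee for the probability of *meeting* the deadline is NP-hard, and any approximation for confusion-free nets is PSPACE-hard.

## 1 Introduction

Workflow nets are the standard Petri net model of business processes [1], and most industrial models are free-choice. Once choices carry probabilities and tasks carry durations, two questions arise. How long does a case take on average? How likely is it to miss a deadline?

Esparza, Hoffmann and Saha computed the expected *cost* of a sound free-choice net in polynomial time [12]. Time is harder, because parallel branches combine by a maximum. Botezatu, Völzer and Thiele proved that computing the expected time is NP-hard [6]. Meyer, Esparza and Offtermatt introduced Timed Probabilistic Workflow Nets (TPWNs), gave an exponential algorithm for their expected time, and proved #P-hardness [21], building on Hagstrom's result for PERT networks [17]. Their lower bound also covers approximation, but with an error given in binary. It leaves open whether an error of one percent can be achieved in polynomial time.

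Simulation does not settle this question. Runs can have exponential expected length, the mean can be dominated by an exponentially rare branch, and observing an event of probability $2^{-k}$ takes about $2^k$ runs. Polynomial algorithms are known for restricted models, such as series-parallel plans with additive error [8] and networks of bounded treewidth with particular distributions [3,4]. For more general workflows there are compositional methods that compute stochastic upper bounds [7]. To our knowledge, no polynomial approximation scheme was known for sound free-choice nets, even for the mean.

We give such a scheme for the entire distribution (Theorem 3). It approximates the probability of missing a deadline with *relative* error, down to exponentially small probabilities, and without perturbing the deadline. It yields a fully polynomial randomized approximation scheme (FPRAS) for the expected time and for every higher moment. If the number of tokens is bounded, the scheme is deterministic.

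As in [12], we remove loops from the inside out by reduction rules. The distributions produced by the rules are too large to store, so we round them. The difficulty is that a rounded transition may fire exponentially often. Adding up the errors of the individual firings would force us to use exponential precision. Our stability theorem (Theorem 2) shows that the relative error does not depend on the number of firings at all. The reason is that, in a sound free-choice net, the repetitions of a task cut a run into a geometric number of independent pieces, each of which can be deleted.

Two further ingredients complete the algorithm. A *halving rule* removes a loop with exponentially many iterations in polynomially many steps. Acyclic fragments are reduced to counting the words accepted by a nondeterministic automaton, for which Arenas, Croquevielle, Jayaram and Riveros found an FPRAS [5].

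Section 3 proves the stability theorem, Section 4 presents the algorithm, and Section 5 gives the lower bounds. Proofs omitted from the main text are in the Appendix.

## 2 Preliminaries

**Workflow nets.** We use the definitions of [21]. A workflow net is a Petri net with a source place $i$ and a sink place $o$ in which every node lies on a path from $i$ to $o$. The initial and final markings consist of one token on $i$ and on $o$, respectively. The net is *sound* if every reachable marking can reach the final one. All nets are 1-safe. A net is *free-choice* if transitions that share an input place have the same preset. A *cluster* is then a maximal set of transitions with the same preset.

**Probabilities and time.** A free-choice TPWN $W$ gives every transition a positive rational weight and a duration in $\mathbb N$, both in binary. A scheduler repeatedly selects an enabled cluster, and one of its transitions fires, with probability proportional to its weight. Tokens carry timestamps, starting from $0$. The tokens produced by a transition receive the largest consumed timestamp plus the duration. The *execution time* $\Theta_W$ is the timestamp of the final token, and $ET_W=\mathbb E[\Theta_W]$.

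**Process nets.** It is convenient to view a net as a set of synchronizing sequential processes. The following model is that of deterministic negotiations [11,13], with probabilities and random durations.

A *process net* has a finite set of *processes* and a finite set of *clusters*. Every cluster $c$ has a nonempty set $\mathrm{dom}(c)$ of processes. There are an initial and a final cluster, whose domains contain all processes. The final cluster has no transitions, and every other cluster has at least one. A transition $t$ of $c$ has

- a probability $\pi(t)>0$, where the probabilities in $c$ sum to $1$;
- a *duration* $X_t$, which is a nonnegative random variable;
- a *route*, which maps every $a\in\mathrm{dom}(c)$ to a cluster $t(a)$ whose domain contains $a$.

A marking places every process at a cluster. A cluster is *occupied* if some process is there, and *enabled* if its whole domain is there. The initial and final markings are those that enable the initial and the final cluster. Soundness is defined as before.

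Every process has a clock, initially $0$. Firing $t\in c$ moves each $a\in\mathrm{dom}(c)$ to $t(a)$. It also sets the clocks of $\mathrm{dom}(c)$ to their maximum plus a fresh sample of $X_t$. The execution time $\Theta_W$ is the largest clock at the final marking. Clocks never decrease, and a clock update is monotone in the old clocks and in the duration.

The *graph* of the net has an edge $c\to t(a)$ for every $t\in c$ and $a\in\mathrm{dom}(c)$. Clusters that are not reachable from the initial cluster in this graph are always deleted.

**Lemma 1.** *A sound free-choice TPWN can be turned in polynomial time into a sound process net with the same firing sequences, probabilities and execution time. The number of occupied clusters never exceeds the number of tokens.*

Let $N_c$ be the number of firings of cluster $c$. The first part of the next lemma is the scheduler independence of [12,21], stated for distributions.

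**Lemma 2.** *Let $W$ be a process net.*

1. *The probability of reaching the final marking is the same for all schedulers, and it is $1$ iff $W$ is sound. In that case the distributions of $\Theta_W$ and of every $N_c$ are also the same for all schedulers.*
2. *Suppose $W$ is sound, has at most $n$ clusters, and has all probabilities at least $\rho$. Put $R=\rho^{-n}$. Then $\Pr[N_c>j]\le(1-1/R)^j$ for all $j\in\mathbb N$, so $\mathbb E[N_c]\le R$. Moreover, every transition fires with probability at least $1/R$.*

**Tables and sketches.** A *table* is a distribution on $\mathbb N$ with finite support, given as a list of binary values with rational probabilities. We write $[\theta]X$ for the variable that equals $X$ with probability $\theta$ and $0$ otherwise, the coin being independent of $X$.

**Definition 1.** *Let $X,Y$ be nonnegative random variables, $0\le\delta\le1$ and $\eta\ge0$. Then $Y$ is a* $(\delta,\eta)$-sketch *of $X$ if for all $x\ge0$*
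$$(1-\delta)\Pr[X>x]-\eta\;\le\;\Pr[Y>x]\;\le\;\Pr[X>x].$$

Errors add up: a $(\delta,\eta)$-sketch of a $(\delta',\eta')$-sketch of $X$ is a $(\delta+\delta',\eta+\eta')$-sketch of $X$.

**Counting words.** The following result is our only use of randomization.

**Theorem 1 ([5]).** *Given a nondeterministic finite automaton (NFA), a length in unary, and $\delta,\zeta>0$, the number of accepted words of that length can be estimated within a factor $1\pm\delta$, with failure probability at most $\zeta$, in time polynomial in the input size, $1/\delta$ and $\log(1/\zeta)$.*

## 3 Stability of the execution time

We need two structural facts. Both were proved for negotiations by Esparza, Muscholl and Walukiewicz [13], and the second is a form of the blocking theorem of Gaujal, Haar and Mairesse [15]. The Appendix contains short proofs.

**Lemma 3 (Domination).** *In a sound process net, every strongly connected set of clusters has a member whose domain contains the domains of all members.*

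**Lemma 4 (Blocking).** *In a sound process net, for every cluster $c$ there is at most one reachable marking at which $c$ is the only enabled cluster.*

In the next theorem, the number of firings multiplies only the additive error $\eta$, which we can afford to make exponentially small. It has no effect on the relative error $\delta$.

**Theorem 2 (Stability).** *Let $W$ be a sound process net, $c$ a cluster, and $\delta<1$. Let $W'$ result from replacing the duration of every transition of $c$ by a $(\delta,\eta)$-sketch. For $x\ge0$ put $p=\Pr[\Theta_W>x]$. Then*
$$(1-\delta)\,p^{1/(1-\delta)}-\eta\,\mathbb E[N_c]\;\le\;\Pr[\Theta_{W'}>x]\;\le\;p .$$

*Proof.* For a nonnegative variable $X$ let $Q_X(u)=\inf\{y\ge0:\Pr[X>y]\le u\}$. If $u$ is uniform on $(0,1)$, then $Q_X(u)$ is distributed as $X$. The new durations $X'_t$ satisfy $Q_{X'_t}\le Q_{X_t}$, so the upper bound follows by monotonicity.

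*The additive error.* Let $W^\circ$ have the durations $X_t^\circ=[1-\delta]X_t$ for $t\in c$. Since $\Pr[X'_t>y]\ge\Pr[X^\circ_t>y]-\eta$, we have $Q_{X_t'}(u-\eta)\ge Q_{X_t^\circ}(u)$ for $u>\eta$. Shifting $u$ cyclically by $\eta$ therefore couples the two durations so that $X'_t<X^\circ_t$ has probability at most $\eta$. We use this coupling at every firing of $c$, under a scheduler that ignores durations. A union bound gives
$$\Pr[\Theta_{W'}>x]\ge\Pr[\Theta_{W^\circ}>x]-\eta\,\mathbb E[N_c].$$
It remains to prove $\Pr[\Theta_{W^\circ}>x]\ge(1-\delta)p^\gamma$, where $\gamma=1/(1-\delta)$.

*Cutting the run.* Schedule the clusters by a fixed priority order in which $c$ comes last. By Lemma 4, $c$ always fires at the same marking $B$. Regard a run of $W$ as a sequence of transitions together with their sampled durations. Let $\lambda$ be the probability that $c$ fires. Conditioned on this event, we cut the run at its visits to $B$ and write it as
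$$\alpha\,\beta_1\cdots\beta_N\,\omega .$$
Here $\alpha$ leads to $B$, every $\beta_j$ leads from $B$ to $B$, and $\omega$ leads from $B$ to the final marking. The firings of $c$ are exactly the first steps of the $\beta_j$ and of $\omega$. By the strong Markov property, we can generate the run from independent $\alpha,\omega,N,\beta_1,\beta_2,\dots$, where the $\beta_j$ are identically distributed and $\Pr[N\ge j]=q^j$ for some $q<1$.

Deleting a piece $\beta_j$ leaves a run. It cannot increase the execution time, because $\beta_j$ only advances clocks and all later updates are monotone. So the probability $a_j$ that $\alpha\beta_1\cdots\beta_j\omega$ takes longer than $x$ is nondecreasing in $j$. Put $\Delta_0=a_0$ and $\Delta_j=a_j-a_{j-1}\ge0$. Let $p_0\le1-\lambda$ be the probability that $c$ never fires and $\Theta_W>x$. Then
$$p=p_0+\lambda\sum_{j\ge0}\Delta_j\,q^j,\qquad p_0+\lambda\sum_{j\ge0}\Delta_j\le1. \tag{1}$$

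*The relative error.* We obtain a run of $W^\circ$ by flagging each firing of $c$ independently with probability $\delta$ and setting the flagged durations to $0$. With probability $1-\delta$ the first step of $\omega$ is not flagged. In that case, delete all the $\beta_j$ whose first step is flagged. This does not increase the time, and no duration in the remaining run has been altered.

The number $N^\circ$ of remaining pieces is again geometric. If $N$ has mean $r=q/(1-q)$, then $N^\circ$ has mean $r/\gamma$. Hence $\Pr[N^\circ\ge j]=q_\circ^{\,j}$, where for $q>0$ Bernoulli's inequality gives
$$1/q_\circ=1+\gamma/r\le(1+1/r)^\gamma=q^{-\gamma}.$$
So $q_\circ\ge q^\gamma$, which also holds for $q=0$. Therefore
$$\Pr[\Theta_{W^\circ}>x]\ge(1-\delta)\Big(p_0+\lambda\sum_{j\ge0}\Delta_j\,(q^j)^\gamma\Big)\ge(1-\delta)\,p^\gamma .$$
The last step is Jensen's inequality for $z\mapsto z^\gamma$ with the weights in (1), any missing weight being placed at $z=0$. ∎

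**Corollary 1.** *In Theorem 2, let $\delta\le1/(3\ell)$, $\eta=2^{-\ell}$ and $\mathbb E[N_c]\le R$, where $\ell,R\ge1$. Then $\Theta_{W'}$ is a $(3\ell\delta,R\eta)$-sketch of $\Theta_W$.*

*Proof.* The lower bound is trivial if $p\le\eta$. Otherwise $p^{\delta/(1-\delta)}\ge e^{-2\delta\ell}\ge1-2\delta\ell$, and $(1-\delta)(1-2\delta\ell)\ge1-3\delta\ell$. ∎

*Example 1.* Free choice is essential. A confusion-free net of size polynomial in $n$ can implement a binary counter and so execute a task of duration $1$ exactly $2^n$ times. Replacing this duration by $[1-\delta]1$ lowers $\Pr[\Theta>2^n-1]$ from $1$ to $(1-\delta)^{2^n}$.

## 4 Approximation of the execution time

This section proves our main result.

**Theorem 3.** *There is a randomized algorithm that, given a sound free-choice TPWN $W$, a rational $\varepsilon\in(0,1)$ and an integer $k\ge1$, runs in time polynomial in $|W|$, $1/\varepsilon$ and $k$ and outputs a table $Y$. With probability at least $1-2^{-k}$, every deadline $D\ge0$ satisfies*
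$$(1-\varepsilon)\Pr[\Theta_W>D]-2^{-k}\;\le\;\Pr[Y>D]\;\le\;\Pr[\Theta_W>D].$$
*If no reachable marking has more than $\kappa$ tokens, such a table can be computed deterministically in time $(|W|k/\varepsilon)^{O(\kappa)}$.*

We first treat acyclic nets, then give rules that remove cycles, and finally combine the two. Throughout, $0<\delta<1$ and $\eta=2^{-\ell}$ for an integer $\ell\ge1$.

### 4.1 Acyclic nets

We round a distribution at the points where its tail drops by a fixed factor. This device is familiar from approximate dynamic programming and knapsack counting [16,18]. For a set $\Gamma$ containing $0$, let $\lfloor x\rfloor_\Gamma$ be the largest element of $\Gamma$ that is at most $x$.

**Lemma 5.** *Let $X$ take values in $\{0,\dots,2^h-1\}$ and put $G(x)=\Pr[X\ge x]$. Suppose we can query rationals $f(x)$ with $(1-\delta/3)G(x)\le f(x)\le G(x)$. With $O(h\ell/\delta)$ queries and polynomial further work, we can compute a set $\Gamma\ni0$ and a table $Y$ such that $\lfloor X\rfloor_\Gamma$ and $Y$ are both $(\delta,\eta)$-sketches of $X$. Both $\Gamma$ and $Y$ have $O(h\ell/\delta)$ entries of $O(h+\ell)$ bits.*

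In an acyclic net, a long execution is witnessed by a single path, which an NFA can guess. The same observation is used for network reliability in [2,14]. Here the automaton must also track the length of the path, which may be exponential, so we round at every cluster.

**Lemma 6.** *Let $W$ be a sound acyclic process net whose durations are tables. A table that is a $(\delta,\eta)$-sketch of $\Theta_W$ can be computed with failure probability at most $\zeta$ in time polynomial in $|W|$, $1/\delta$, $\ell$ and $\log(1/\zeta)$. If no reachable marking occupies more than $\kappa$ clusters, it can be computed deterministically in time $(|W|\ell/\delta)^{O(\kappa)}$.*

*Proof.* Let $v_1,\dots,v_n$ be the clusters in topological order, so $v_1$ is initial and $v_n$ is final. Every cluster fires at most once. We may thus let every $v\ne v_n$ draw in advance, independently, a transition $t_v$ and a duration $x_v$. Call the edges $v\to t_v(a)$ *active* and give them length $x_v$.

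By soundness, every non-final cluster that receives a process fires. So the clusters that become enabled are exactly those reachable from $v_1$ along active edges. By induction, each starts at the length of the longest active path from $v_1$ to it. In particular, $\Theta_W$ is the length of the longest active path from $v_1$ to $v_n$.

*Rounding.* Put $Z_{v_n}=Y_{v_n}=0$ and $\Gamma_{v_n}=\{0\}$. For $v=v_{n-1},\dots,v_1$ define
$$Z_v=x_v+\max_{v\to u\text{ active}}Y_u,\qquad Y_v=\lfloor Z_v\rfloor_{\Gamma_v}.$$
Here $\Gamma_v$ is obtained by applying Lemma 5 to $Z_v$, with $\delta'=\delta/n$ and $\eta'=2^{-\ell-\lceil\log_2n\rceil}$. We output the table that Lemma 5 returns for $Z_{v_1}$.

*Answering the queries.* We have $Z_v\ge x$ iff there are an active edge $v\to u$ and $g\in\Gamma_u$ with $x_v+g\ge x$ and $Z_u\ge g$. An NFA can check this while reading the draws of $v$ and of the later clusters in topological order. It stores its position and one *obligation* $(u,g)$, meaning $Z_u\ge g$. The initial obligation is $(v,x)$. On reading the draw of the cluster named in the obligation, it guesses the next obligation by the equivalence above. It accepts if it ends with $(v_n,0)$.

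To encode the draws, let $Q_u$ be a common denominator of the probabilities of the draws at $u$. Split $\{0,\dots,Q_u-1\}$ into intervals proportional to these probabilities, and represent the draw by an integer of this range, written in a binary block of fixed length. A deterministic automaton of polynomial size finds the interval of a block and rejects blocks that are out of range. So $\Pr[Z_v\ge x]$ is the number of accepted words divided by the product of the $Q_u$. Theorem 1, with the estimate scaled down slightly, provides the values $f(x)$.

*The error.* Let $H_j$ be the value that the recursion gives at $v_1$ if we round only at $v_j,\dots,v_{n-1}$. Thus $H_n=\Theta_W$ and $H_2=Z_{v_1}$. Fix $v=v_j$ with $2\le j<n$. Let $A$ be the length of the longest active path from $v_1$ to $v$, or $-\infty$ if there is none. Unfolding the recursion at $v_1,\dots,v_{j-1}$ gives
$$H_{j+1}=\max(O,\,A+Z_v),\qquad H_j=\max(O,\,A+Y_v),$$
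where $O$ is the contribution of the paths that avoid $v$. The variable $A$ depends only on the draws before $v$, so it is independent of $(Z_v,Y_v)$. Conditioning on $A$ gives
$$0\le\Pr[H_{j+1}>x]-\Pr[H_j>x]\le\Pr[A+Z_v>x\ge A+Y_v]\le\delta'\Pr[A+Z_v>x]+\eta' .$$
Since $A+Z_v\le H_{j+1}$, the variable $H_j$ is a $(\delta',\eta')$-sketch of $H_{j+1}$. Adding these errors and that of the output table proves the first claim.

*Few occupied clusters.* Determinize the automaton, keeping for each cluster only the obligation with the least $g$. The clusters with a pending obligation are unread clusters that are reached from $v$ by active paths through clusters already read. They are all occupied at one reachable marking: choose the earlier draws so that $v$ fires, and fire in topological order up to the current position. So a state contains at most $\kappa$ obligations, and we can count the accepted words exactly within the stated time. ∎

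### 4.2 Reduction rules

A cluster $c$ is a *synchronizer* if it lies on a cycle all of whose domains are contained in $\mathrm{dom}(c)$. By Lemma 3, a sound net with a cycle has a synchronizer. Choose one whose domain $U$ is minimal under inclusion. Let $L$ be its strongly connected component in the subgraph of the clusters with domain contained in $U$. Let $K$ be the set of clusters of $L$ with domain exactly $U$, and call the other clusters of $L$ *inner*. All members of $K$ are synchronizers. A transition of a cluster of $K$ is an *exit* if it sends no process to $L$.

The next lemma is the form of the loop decompositions of [11,13] that we need.

**Lemma 7.** *Let $t$ be a transition of a cluster of $K$ that is not an exit. There is a cluster $d(t)\in K$ such that, after $t$ fires, every maximal sequence of firings of inner clusters is finite and ends with $d(t)$ enabled. The transition $t$ and the inner clusters reachable from it through inner clusters form a sound acyclic process net $W_t$ on the processes $U$, whose final cluster is a copy of $d(t)$.*

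A transition of $c$ is a *jump to $d$* if $\mathrm{dom}(d)=\mathrm{dom}(c)$ and it sends all these processes to $d$. A jump from $c$ to $c$ is a *self-loop*. The *odds* of a self-loop $s$ are $r=\pi(s)/(1-\pi(s))$. Let $\mathrm{Geo}(r,X)$ be the sum of $N$ independent copies of $X$, where $N$ is geometric on $\{0,1,\dots\}$ with mean $r$. All sums of random variables in the rules are independent sums.

- **Collapse.** Replace a transition $t$ as in Lemma 7 by a jump to $d(t)$ with the same probability and duration $\Theta_{W_t}$.
- **Merge.** In one cluster, replace every group of transitions with the same route by a single transition. Its probability is the sum of their probabilities, and its duration is the corresponding mixture.
- **Shortcut.** Replace a jump $t$ from $c$ to a non-final cluster $d\ne c$ by one transition for each $u\in d$. It has the route of $u$, probability $\pi(t)\pi(u)$ and duration $X_t+X_u$.
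- **Iteration.** Let $c$ have exactly one self-loop, with odds $r$ and duration $X$. Remove it, and add $\mathrm{Geo}(r,X)$ to the duration of every other transition of $c$.
- **Halving.** In the same situation, give the self-loop odds $r/2$ and duration $[\frac{2r}{1+2r}](X+X')$, where $X'$ is a copy of $X$. Add $[\frac r{1+2r}]X$ to the duration of every other transition of $c$.

In the last two rules, the other transitions of $c$ keep their relative probabilities.

Merge, shortcut and iteration are versions for distributions of the rules of [12]. Iteration alone does not suffice, because we have no direct way to evaluate the tail of $\mathrm{Geo}(r,X)$ for exponentially large $r$. Halving solves this by grouping the iterations in pairs. It rests on the equality of distributions
$$\mathrm{Geo}(r,X)=\Big[\tfrac r{1+2r}\Big]X+\mathrm{Geo}\Big(\tfrac r2,\ \Big[\tfrac{2r}{1+2r}\Big](X+X')\Big). \tag{2}$$
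Indeed, if $\varphi$ is the Laplace transform of $X$, then the left side has transform $1/(1+r-r\varphi)$, and the right side has transform
$$\frac{1+r+r\varphi}{1+2r}\cdot\frac{1+2r}{(1+r)^2-r^2\varphi^2}=\frac1{1+r-r\varphi}.$$

**Lemma 8.** *Applied to a sound process net, each rule changes the transitions of only one cluster. It preserves soundness and the distribution of the execution time, increases no $\mathbb E[N_c]$, and creates no new reachable marking.*

*Example 2.* The running example of [21] has execution time $1+\max(\mathrm{Geo}(\frac14,4)+2,\ 5)+3$. Halving rewrites its loop as $[\frac16]4+\mathrm{Geo}(\frac18,[\frac13]8)$. After $j$ halvings, the remaining loop is entered with probability less than $2^{-j-2}$.

### 4.3 Computation in the general case

*Proof of Theorem 3.* By Lemma 1 we may start from a sound process net whose durations are tables. Let $n\ge2$ bound its numbers of clusters and transitions, let $\rho$ be its least probability, and let $R=\rho^{-n}$. Put
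$$J=\ell+\lceil\log_2R\rceil,\qquad m=n(J+2n+3)+1,\qquad\delta=\frac{\varepsilon}{3\ell m},$$
where $\ell$ is the least positive integer with $2^\ell\ge2^kmR$. Since $m$ is linear in $\ell$, the numbers $\ell$, $m$ and $1/\delta$ are polynomially bounded.

*The algorithm.* While the graph has a cycle, compute $L$ and $K$ by graph search and perform the following *round*.

1. Collapse every transition of $K$ that is not an exit. Then merge in every cluster of $K$.
2. For each $d\in K$ in turn:
   - (a) If $d$ has a self-loop, apply halving $J$ times and then iteration.
   - (b) In every other $c\in K$ that has a jump to $d$, shortcut this jump and merge.

After every application of a rule, replace the new durations by tables that are $(\delta,\eta)$-sketches of them:

- After a collapse, apply Lemma 6 to $W_t$.
- After a merge, shortcut or halving, the new durations are mixtures of tables and of sums of two tables. Compute them exactly and apply Lemma 5.
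- After an iteration, keep the old tables. We show below that the odds are at most $\eta$ at this point. So the added term is nonzero with probability at most $\eta$, and the old tables are $(0,\eta)$-sketches.

When no cycle remains, apply Lemma 6 to the whole net and output the result.

*Termination.* Once $d$ has been treated, no cluster of $K$ has a jump to $d$, and later shortcuts create none. So at the end of a round, every transition of $K$ has the route of an exit.

Each new edge starts in $K$ and abbreviates an old path whose intermediate clusters lie in $L$. Hence a synchronizer of the new net was already a synchronizer of the old net. No $c\in K$ remains a synchronizer. Otherwise its cycle would expand to an old closed walk through $c$, with all domains contained in $U$, that leaves $L$. This is impossible, because $L$ is a strongly connected component.

The sets $K$ of different rounds are therefore disjoint. In particular, at the start of a round the clusters of $K$ still have their original transitions. Altogether, step 1 makes at most $n$ collapses and $n$ merges, and step 2 applies at most $n(J+1+2n)$ rules. This gives at most $m-1$ applications.

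*Odds and probabilities.* After step 1, the jumps define a Markov chain on $K$ in which the exits are absorbing. Its nonzero probabilities are sums of input probabilities, and by soundness an exit is reachable from every state.

When $d$ is about to be treated, the probability of its self-loop is the probability that this chain returns to $d$ through clusters already treated. A simple path from $d$ to an exit shows that this is at most $1-\rho^n$. So the odds are at most $R$, and after $J$ halvings they are at most $\eta$.

Likewise, between the treatments of two clusters, all probabilities in $K$ are hitting probabilities of this chain. By Cramer's rule they have polynomially many bits. Treating one cluster keeps the intermediate numbers polynomial in size as well.

*Running time.* After merging, a cluster has at most $2n$ transitions. A rule multiplies the largest value in any table by at most $n$, so all values have polynomially many bits. Every new table comes from Lemma 5, so its size depends only on this number of bits and on the precision, and not on the sizes of earlier tables. Hence every step takes polynomial time.

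We run each of the at most $m$ calls of Lemma 6 with $\zeta=2^{-k}/m$, and stop if the polynomial time bound is exceeded. With probability at least $1-2^{-k}$, all calls succeed.

*Correctness.* Replacing durations affects neither soundness nor the numbers of firings. So by Lemmas 2 and 8, every intermediate net is sound and satisfies $\mathbb E[N_c]\le R$ for all $c$. A rule preserves the distribution of the execution time. The replacement that follows it concerns one cluster, and by Corollary 1 it turns the execution time into a $(3\ell\delta,R\eta)$-sketch. The final call of Lemma 6 has no larger error. The output is therefore a sketch of $\Theta_W$ with parameters $3\ell\delta m=\varepsilon$ and $mR\eta\le2^{-k}$.

*Bounded number of tokens.* By Lemmas 1 and 8, no reachable marking of an intermediate net occupies more than $\kappa$ clusters. The same then holds for every $W_t$, so we can use the deterministic version of Lemma 6. ∎

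**Corollary 2.** *The expected time of sound free-choice TPWNs has an FPRAS. So does the moment $\mathbb E[\Theta_W^{\,j}]$, where $j$ is part of the input in unary. For every fixed bound on the number of tokens, the schemes are deterministic.*

The table also gives quantiles. If $D$ is the least deadline with $\Pr[Y>D]\le\alpha$, then $D$ is missed with probability at most $(\alpha+2^{-k})/(1-\varepsilon)$, while every smaller deadline is missed with probability more than $\alpha$.

The proof of Theorem 3 allows arbitrary tables as input durations, such as the histograms in the case study of [21]. Since Theorem 2 holds for real durations, it also covers the usual continuous model.

**Corollary 3.** *Theorem 3 remains true, with a table of rational values, if some transitions have exponentially distributed durations with rational rates.*

## 5 Lower bounds for approximation

By [21], the dependence on $1/\varepsilon$ in Corollary 2 cannot be improved to a polynomial in $\log(1/\varepsilon)$, unless #P-hard problems can be solved in randomized polynomial time. We show that three other features of Theorem 3 are also necessary: the additive term, the choice of the upper tail, and the free-choice property. For the last one we consider the general TPWNs of [21], which are only required to be confusion-free.

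**Theorem 4.**

1. *Given a sound free-choice TPWN and a deadline $D$ in binary, computing $\ln\Pr[\Theta_W>D]$ with additive error $1$ is #P-hard.*
2. *Given a sound acyclic free-choice TPWN, approximating $\Pr[\Theta_W\le1]$ within a factor $2$ is NP-hard, even if this probability is at least $2^{-k}$ for a given unary $k$.*
3. *Given a sound confusion-free TPWN, it is PSPACE-hard to distinguish the case where $\Theta_W$ is always $0$ from the case where it is always $1$.*

Part 1 places the hard instances of [21] inside a loop, whose far tail reveals their mean. Part 2 is a reduction from vertex cover. It is related to the #BIS-hardness of unreliability in acyclic networks [14]. Part 3 is the classical simulation of linearly bounded automata by 1-safe nets [19]. Note that Theorem 3 still approximates the probability of meeting a deadline with small additive error.

## 6 Conclusion

For sound free-choice workflow nets, the mean and the higher moments of the execution time, and the probability of missing a deadline, can all be approximated in randomized polynomial time. The gap between cost and time found in [21] thus disappears once a small relative error is allowed. For confusion-free nets, approximation does not help.

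We have not optimized or implemented the algorithm, and its polynomial has a high degree. Theorem 2 is independent of how the sketches are computed, so it also gives error bounds for faster heuristics on the acyclic fragments, whenever their accuracy can be certified. We leave open whether randomization is needed when the number of tokens is unbounded. By our proof, it would suffice to remove it from Lemma 6.

## A Appendix

### A.1 Missing proofs of Section 2: Process nets

*Proof of Lemma 1.* The translation is essentially that of [10]. Suppose a place $p\ne o$ can be marked. By soundness its token can be consumed, and at that moment free choice enables all output transitions of $p$. By induction along paths from $i$, every transition can fire and every place can be marked. Adding a transition from $o$ to $i$ therefore gives a live and 1-safe free-choice net.

Such a net is covered by S-components [9, Chapter 5], and a cover can be computed in polynomial time [20]. We use only the following property of an S-component $S$: it is a nonempty set of places, and every transition adjacent to $S$ has exactly one input and one output place in $S$. The number of tokens in $S$ is thus constant. Since $S$ can be marked, it contains $i$ and always holds exactly one token.

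Take the components of the cover as processes. Keep the clusters, and add a final cluster with preset $\{o\}$. Every place now lies in the preset of exactly one cluster. Let $\mathrm{dom}(c)$ consist of the components that meet the preset of $c$. Let $t(S)$ be the cluster whose preset contains the output place of $t$ in $S$.

A process is at the cluster whose preset holds its token, and its clock is the timestamp of that token. Since the components cover all places, the preset of $c$ is fully marked iff all of $\mathrm{dom}(c)$ is at $c$. So the two semantics agree. ∎

The following observation lets us follow any path of the graph.

**Lemma 9.** *Let $c_0\to\dots\to c_j$ be a path in a sound process net, and let $M$ be a reachable marking that occupies $c_0$. From $M$ there is a firing sequence $\sigma_0t_0\sigma_1\cdots t_{j-1}\sigma_j$ that ends with $c_j$ enabled, where $t_l\in c_l$, and where during $\sigma_l$ the cluster $c_l$ is occupied and does not fire.*

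*Proof.* Every sequence from $M$ to the final marking enables $c_0$ at some point. Let $\sigma_0$ be the shortest prefix of such a sequence that does so. Then fire a transition of $c_0$ that sends a process to $c_1$, and repeat. ∎

*Proof of Lemma 2.* (1) Give every cluster an infinite list of independent draws of a transition and a duration. Let its $j$-th firing use the $j$-th entry. This realizes the semantics under every scheduler.

Fix the lists. Distinct enabled clusters have disjoint domains. So firing one leaves the other enabled, and the two firings commute, including their effect on clocks. Suppose a sequence $\sigma$ leads from the current state to the final marking. Every currently enabled non-final cluster fires in $\sigma$, and its first firing can be moved to the front. By induction on $|\sigma|$, every scheduler reaches the final marking, with the same clocks and the same numbers of firings. This proves independence of the scheduler.

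If the net is sound, the scheduler that always selects the first cluster of a shortest sequence to the final marking terminates almost surely. If it is unsound, some scheduler has a positive probability of reaching a marking from which the final marking is unreachable.

(2) The successive positions of a process $a$ form a Markov chain, which moves from $c$ to $t(a)$ with probability $\pi(t)$. By soundness, from every position that $a$ can reach there is a simple path of this chain to the final cluster. So whenever $a$ is at $c$, it leaves for good with probability at least $\rho^n$. This gives the bound on $N_c$.

By Lemma 9, every cluster $c$ can be enabled. So the chain of any $a\in\mathrm{dom}(c)$ has a simple path from the initial cluster to $c$. Following this path and then choosing a given $t\in c$ has probability at least $\rho^n$. ∎

### A.2 Missing proofs of Section 3: Domination and blocking

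*Proof of Lemma 3.* Let $L$ be a counterexample that is maximal under inclusion, and let $U$ be the union of its domains. Call a cluster *big* if its domain contains $U$. The final cluster is big, and no member of $L$ is. We make two observations.

- (i) While a cluster of $L$ is occupied, no big cluster is enabled.
- (ii) A closed walk that meets $L$ and contains no big cluster lies in $L$. Otherwise, adding it to $L$ would give a larger counterexample.

Take a run that fires a cluster of $L$. Consider the first later moment at which a big cluster $b$ is enabled, and the last firing of $L$ before that moment. We obtain a reachable marking $M$ and a firing sequence $t\sigma$ from $M$ that ends with $b$ enabled, where $t$ belongs to some $c\in L$ and $\sigma$ fires neither big clusters nor clusters of $L$.

Among all such choices, take one with $\sigma$ shortest. Then every firing in $\sigma$ shares a process with an earlier firing in $t\sigma$. Otherwise it could be moved to the front and absorbed into $M$. So every cluster fired in $\sigma$ is reachable from $c$ without passing through a big cluster.

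Choose $a\in U\setminus\mathrm{dom}(c)$ and $d\in L$ with $a\in\mathrm{dom}(d)$. Let $e$ be the position of $a$ at $M$. Starting from $M$, follow a path in $L$ from $c$ to $d$ as in Lemma 9. By (i), no big cluster fires. So the moves of $a$ give a path from $e$ to $d$ without big clusters, and in particular $e\ne b$.

Hence $a$ moves during $t\sigma$. Since $a\notin\mathrm{dom}(c)$, the cluster $e$ fires in $\sigma$, and so $e\notin L$. But there is now a closed walk through $c$, $e$ and $d$ without big clusters. This contradicts (ii). ∎

*Proof of Lemma 4.* For two reachable markings, call a process *shared* if it has the same position in both. Call a pair $(M_1,M_2)$ of distinct reachable markings *bad* if every cluster enabled at $M_1$ or at $M_2$ has a shared process in its domain. Two distinct markings that enable only $c$ form a bad pair. So it suffices to show that there is no bad pair.

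Take a bad pair in which the distance from $M_1$ to the final marking is least. Suppose some cluster is enabled at both markings. It is not final, since $M_1\neq M_2$. By commutation, some shortest sequence from $M_1$ to the final marking starts with a transition $t$ of this cluster. Fire $t$ at both markings. The set of shared processes is unchanged and the other processes have not moved, so the new pair is bad. This contradicts minimality. Hence no cluster is enabled at both markings.

Let $e$ be enabled at one of the markings, and let $M$ be the other marking. Some shared process $a$ waits at $e$ in $M$. Take a shortest sequence from $M$ that enables $e$. It is nonempty, and $a$ does not move in it. Its last firing sends a process to $e$. Every firing in it whose cluster is not enabled at $M$ receives a process from an earlier firing. Tracing back, we find a path of positive length to $e$ from a cluster $e'$ enabled at $M$, on which only the last cluster has $a$ in its domain.

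Repeat the argument with $e'$ in place of $e$, and so on. By finiteness, some of these paths form a closed walk. Every cluster of the walk occurs on one of the paths before its end, and so it lacks a process of that path's last cluster. This contradicts Lemma 3. ∎

### A.3 Missing proofs of Section 4: Tables, loops and moments

*Proof of Lemma 5.* Let $\theta=\delta/3$, and query each point at most once. Starting from $[0,2^h]$, bisect an interval $[u,v]$ whenever
$$v-u>1,\qquad f(u)>\eta/4,\qquad f(v)<(1-2\theta)f(u).$$
A bisected interval satisfies $G(u)>\eta/4$ and $G(v)\le f(v)/(1-\theta)\le(1-\theta)G(u)$. Since $G$ is nonincreasing, only $O(\ell/\delta)$ intervals are bisected on each of the $h$ levels. Let $\Gamma$ be the set of all endpoints.

Let $[u,v]$ be an interval that is not bisected, and let $x$ be an integer with $u<x\le v$. We claim that
$$f(v)\ge(1-\delta)G(x)-\eta/2. \tag{3}$$
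If $v-u=1$, then $x=v$ and (3) is clear. If $f(u)\le\eta/4$, then $G(x)\le G(u)\le\eta/2$. In the remaining case, $f(v)\ge(1-2\theta)(1-\theta)G(u)\ge(1-\delta)G(x)$.

Now $\Pr[\lfloor X\rfloor_\Gamma\ge x]=G(v)$ lies between $f(v)$ and $G(x)$, so $\lfloor X\rfloor_\Gamma$ is a $(\delta,\eta)$-sketch. For $1\le x\le2^h$, define $\Pr[Y\ge x]$ as $\max\{f(g):g\in\Gamma,\ g\ge x\}$, rounded down to a multiple of $\eta/2$. This is nonincreasing in $x$ and at most $G(x)$. By (3) it is at least $(1-\delta)G(x)-\eta$. ∎

*Proof of Lemma 7.* There is no cycle of inner clusters. By Lemma 3, such a cycle would contain a synchronizer whose domain is a proper subset of $U$. Let $c\in K$ be the cluster of $t$.

**Claim.** Let $M$ be reached from a reachable marking by firing $t$ and then a sequence $\sigma$ of transitions of inner clusters. If some process is in $L$ at $M$, then all processes of $U$ are.

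To see this, take a path in $L$ from an occupied cluster to $K$, and stop at its first cluster $d\in K$. Lemma 9 gives a sequence $\sigma'$ that follows this path and enables $d$. No cluster whose domain contains $U$ fires in $\sigma'$, because some process of $U$ is always at an inner cluster or is waiting at $d$.

So during $t\sigma\sigma'$, every $a\in U$ travels from $c$ to $d$ through clusters whose domains do not contain $U$. These clusters together with $L$ form a strongly connected set. The member provided by Lemma 3 has a domain containing $U$, so it lies in $K$ and its domain is exactly $U$. Hence all clusters visited by $a$ have domains contained in $U$, and therefore belong to $L$. This proves the claim.

Since $t$ is not an exit, the claim shows that all of $U$ is in $L$ after $t$. Firing an inner cluster leaves some process of $U$ where it is, so by the claim and induction all of $U$ stays in $L$. By acyclicity, each inner cluster fires at most once.

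Consider the moment at which no inner cluster is enabled any more. By soundness, some continuation moves a process of $U$. The first cluster to do so lies in $L$, so its domain is contained in $U$, and it is therefore already enabled. It must be a cluster $d\in K$.

It remains to show that $d$ does not depend on the choices. Fix in advance one transition in each inner cluster. Then $d$ is the first cluster of $K$ reached by any one process of $U$. Changing the choice at a single inner cluster $e$ does not affect the moves of a process in $U\setminus\mathrm{dom}(e)$, and so it does not change $d$. Any two choices are connected by such changes. Thus $d=d(t)$ depends only on $t$.

Every execution of the fragment therefore ends with all of $U$ at $d(t)$, which means that $W_t$ is a sound acyclic process net. ∎

*Proof of Lemma 8.* The statement is clear for merge. For collapse, shortcut and iteration, a firing of a new transition is simulated by a block of consecutive firings of the old net:

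- for collapse, $t$ followed by the inner clusters until $d(t)$ is enabled;
- for shortcut, $t$ followed by one firing of $d$;
- for iteration, firings of $c$ until a transition other than the self-loop is chosen. The number of self-loops is geometric with mean $r$, and is independent of that last transition.

The resulting marking and clocks have the same distribution in both nets, with one exception. A collapse raises all clocks of $U$ to their maximum. This has no effect, because these clocks are next used when $d(t)$ fires, and only their maximum matters then.

So every scheduler of the new net induces a scheduler of the old net with the same execution time and at least as many firings of every cluster. The claims follow from Lemma 2(1).

Halving does not change the firing sequences, and so it preserves soundness and the reachable markings. By (2), iteration produces the same net before and after halving, so the execution time is preserved. Finally, halving multiplies $\mathbb E[N_c]$ by $(1+r/2)/(1+r)$ and does not change the numbers of firings of other clusters. ∎

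*Proof of Corollary 2.* Let $H$ be the largest duration, and let $n$ and $R$ be as in the proof of Theorem 3. Write $\Theta=\Theta_W$. If $H=0$, then $\Theta=0$. Otherwise Lemma 2(2) gives $\mathbb E[\Theta^j]\ge1/R$.

By the same lemma, $N_c$ is stochastically dominated by $1+RE$, where $E$ is exponential with mean $1$. So the $L^{2j}$-norm of $N_c$ is at most $1+2jR\le4jR$. Since $\Theta\le H\sum_cN_c$, we get $\mathbb E[\Theta^{2j}]\le S^2$ for $S=(4jnHR)^j$.

Let $Y$ be an $(\varepsilon/2,2^{-k})$-sketch of $\Theta$, and define $\Lambda$ by $\Lambda^j=2^{k/2}S$. Clearly $\mathbb E[Y^j]\le\mathbb E[\Theta^j]$. Integrating the tails against $jx^{j-1}$ over $[0,\Lambda]$ gives
$$\mathbb E[Y^j]\ge(1-\tfrac\varepsilon2)\,\mathbb E[\min(\Theta,\Lambda)^j]-2^{-k}\Lambda^j\ge(1-\tfrac\varepsilon2)\,\mathbb E[\Theta^j]-\frac{S^2}{\Lambda^j}-2^{-k}\Lambda^j .$$
The last two terms sum to $2^{1-k/2}S$. This is at most $\varepsilon/(2R)$ for $k=2\lceil\log_2(4SR/\varepsilon)\rceil$, which is polynomially bounded. Then $\mathbb E[Y^j]\ge(1-\varepsilon)\mathbb E[\Theta^j]$, and $\mathbb E[Y^j]$ can be read off the table. ∎

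*Proof of Corollary 3.* Choose an integer $N$ such that $\mu/N\le\delta$ for every rate $\mu$. If $X$ is exponential with rate $\mu$, then
$$\Pr\big[\lfloor NX\rfloor/N>x\big]\ge\Pr[X>x+1/N]\ge(1-\delta)\Pr[X>x].$$
So $\min(\lfloor NX\rfloor/N,\lceil\ell/\mu\rceil)$ is a $(\delta,\eta)$-sketch of $X$. After scaling time by $N$, this is a bounded integer variable whose tail can be evaluated to the accuracy required by Lemma 5. That lemma turns it into a table. These replacements cost at most $2n$ further applications of Corollary 1, so it suffices to increase $m$ by $2n$ in the proof of Theorem 3. ∎

### A.4 Missing proofs of Section 5: Lower bounds

*Proof of Theorem 4.* (1) By [21], it is #P-hard to compute $ET_{W_0}$ for a sound acyclic free-choice TPWN $W_0$ with durations in $\{0,1\}$ and probabilities in $\{1,\frac12\}$. If $W_0$ has $n$ transitions, then $ET_{W_0}$ is a multiple of $2^{-n}$.

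Let $W$ be the following loop. With weight $1$ it terminates. With weight $r$ it spends one time unit, executes $W_0$, and starts again. This net is sound and free-choice, and $\Theta_W=\mathrm{Geo}(r,X)$, where $X=1+\Theta_{W_0}$ lies between $1$ and $b=n+1$.

Let $q=r/(r+1)$ and $\lambda=\ln(1/q)\in[\frac1{2r},\frac1r]$. Define $\theta>0$ by $\ln\mathbb E[e^{\theta X}]=\lambda$, so that $\lambda/b\le\theta\le\lambda$. Jensen's inequality and Hoeffding's lemma give $\theta\,\mathbb E[X]\le\lambda\le\theta\,\mathbb E[X]+\theta^2b^2/8$. Hence
$$\big|\lambda/\theta-\mathbb E[X]\big|\le b^2/r .$$

We recover $\theta$ by the classical Lundberg argument. Let $S_j$ be the partial sums of independent copies of $X$, and let $\nu\le D+1$ be the first index with $S_\nu>D$. Then $p=\Pr[\Theta_W>D]=\mathbb E[q^\nu]$. The sequence $q^je^{\theta S_j}$ is a martingale, so $\mathbb E[q^\nu e^{\theta S_\nu}]=1$. Since $D<S_\nu\le D+b$, it follows that
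$$\theta D\le\ln(1/p)\le\theta(D+b).$$

Take $D=r^2$, and let $y$ be within $1$ of $\ln(1/p)$. Then $|y/(\theta D)-1|\le(b+2br)/D\le3b/r$. For $r\ge6b$ this gives $\lambda D/y=\mathbb E[X]\pm O(b^2/r)$. If $r$ is a sufficiently large constant multiple of $b^22^n$, rounding to a multiple of $2^{-n}$ yields $\mathbb E[X]=1+ET_{W_0}$ exactly.

(2) Take a graph with $m\ge1$ edges and no isolated vertices, and let $\lambda=2^{-(m+3)}$. Build the following net, in which durations are $0$ unless stated otherwise.

- The first transition marks a place $p_e$ for every edge $e$.
- For $e=\{u,v\}$, two equally likely transitions consume from $p_e$, and each *selects* one endpoint. The one that selects $u$ marks a place $[e,v]$ and an auxiliary place, from which a transition of duration $1$ leads to $[e,u]$. The other one is symmetric.
- For every vertex $u$, two transitions have preset $\{[e,u]:u\in e\}$ and postset $\{p_u\}$. One has duration $0$ and probability $\lambda$, and the other has duration $1$.
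- The last transition consumes from all places $p_u$ and marks $o$.

The net is sound, acyclic and free-choice. Its execution time is at most $1$ iff every selected vertex takes its transition of duration $0$. So $\Pr[\Theta_W\le1]=\mathbb E[\lambda^{|C|}]$, where $C$ is the set of selected vertices.

The set $C$ is always a vertex cover, and it has the minimum size $s$ with probability at least $2^{-m}$. Hence
$$8\lambda^{s+1}\le\Pr[\Theta_W\le1]\le\lambda^s .$$
An approximation within a factor $2$ therefore determines $s$. Since $s\le m$, the probability is at least $2^{-(m+3)(m+1)}$.

(3) Acceptance is PSPACE-hard for deterministic linearly bounded automata that always halt, with a blank tape and the head on the first cell. Use one place for every pair of a cell and a symbol, one place for every pair of a state and a head position, and one transition for every possible move.

An initial transition produces the input configuration. Two closing transitions consume the accepting and the rejecting configuration, respectively, and mark $o$. The accepting one has duration $1$, and all other durations are $0$. To put every node on a path from $i$ to $o$, add a transition whose preset contains all places except $o$ and whose postset contains all places except $i$. It is never enabled.

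The net is 1-safe and sound. Every reachable marking enables at most one transition, so the net is confusion-free. Its execution time is $1$ if the automaton accepts, and $0$ otherwise. ∎
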